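\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\poscal}[2]{\langle#1,#2\rangle}
\newcommand{\normd}[1]{\Vert#1\Vert_{L^2(\R^2)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Oseen vortices and dilations]{Resolvent estimates for Oseen vortices operators by a dilation argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~Deng's $\alpha^{1/3}$ resolvent estimate for the planar Navier-Stokes equation linearized at an Oseen vortex of circulation $\alpha$. The equation is tested against two small dilates of the unknown, and the same computation applies to every value of the spectral parameter.
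\end{abstract}
\keywords{Oseen vortex, pseudospectrum, positive commutator, dilations}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{The origin of the problem}
In self-similar variables, the vorticity of a viscous incompressible flow in the plane obeys
$$\p_t\omega+(K_{BS}\ast\omega)\cdot\nabla\omega=\Delta\omega+\frac12x\cdot\nabla\omega+\omega,\qquad K_{BS}(x)=\frac{x^\perp}{2\pi|x|^2},$$
with $x^\perp=(-x_2,x_1)$. The {\it Oseen vortices} are the equilibria $\alpha G$, $\alpha\in\R$, where
$$G(x)=\frac1{4\pi}e^{-|x|^2/4},\qquad v^G(x)=(K_{BS}\ast G)(x)=\frac{x^\perp}{2\pi|x|^2}\big(1-e^{-|x|^2/4}\big).$$
Gallay and Wayne \cite{GW} showed that every solution with integrable vorticity converges to one of them. Linearization at $\alpha G$, followed by conjugation with $G^{1/2}$, leads to the equation $\p_t\omega+\h_\alpha\omega=0$ in $L^2(\R^2)$, where
\begin{equation}\label{eq.h}
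\begin{gathered}
\h_\alpha=L+\alpha M,\qquad L=-\Delta+\frac{|x|^2}{16}-\frac12,\\
M\omega=v^G\cdot\nabla\omega-\frac12G^{1/2}x\cdot\big(K_{BS}\ast(G^{1/2}\omega)\big).
\end{gathered}
\end{equation}
Here $L$ is self-adjoint and non-negative, and $M$ is skew-symmetric. The basic energy identity therefore does not involve $\alpha$. Nevertheless, fast rotation damps non-radial perturbations, and this effect is measured by the resolvent of $\h_\alpha$ on the imaginary axis.

\subsection{About non-self-adjoint operators}
Gallagher, Gallay and Nier \cite{GGN} determined the size of the resolvent for a one-dimensional model of $\h_\alpha$. Deng obtained the rate $\alpha^{-1/3}$, first without the non-local part of $M$ \cite{D1}, and then for $\h_\alpha$ itself on the angular modes $|k|\geq k_0$, with $k_0$ a large constant \cite{D}. The proof in \cite{D} separates six ranges of the spectral parameter, and three of them require the Weyl calculus and the Fefferman-Phong inequality.

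Li, Wei and Zhang \cite{LWZ} extended the estimate to the whole orthogonal complement of $\ker M$, and showed that the rate is sharp there. They use a wave operator for $|k|=1$ and direct estimates for $|k|\geq2$; see also \cite{Ga1,Ga2}. Another approach, based on coercive estimates for the inviscid operator, is given by Ibrahim, Maekawa and Masmoudi \cite[Section 4]{IMM}. All these arguments analyze the operator near the critical radius, where the rotation frequency of the vortex matches the spectral parameter.

We reprove the theorem of \cite{D} without introducing that radius. The inviscid operator on each mode $|k|\geq2$, non-local term included, turns out to have a positive commutator with the generator of dilations. The spectral parameter drops out of this commutator, and the theorem follows on comparing a function with a slightly dilated copy of itself.

The method has several antecedents. Comparing an eigenfunction with its dilate is Weidmann's proof of the virial theorem \cite{We}, and our argument is a quantitative version of it for approximate eigenfunctions. Positive commutators in the sense of Mourre \cite{Mo} were applied to shear flows by Grenier, Nguyen, Rousset and Soffer \cite{GNRS}. Finite differences along flows go back to H\"ormander's work on hypoellipticity, which is brought to bear on enhanced dissipation in \cite{ABN}. Two earlier multipliers are close to ours. The central piece of Deng's multiplier is a bounded function of $r\p_r$, cut off near the critical radius. For the Poiseuille flow, N.~Zhang \cite{Zh} uses the arctangent of the generator of dilations, whose commutators with the local and non-local terms are both non-negative. No result of these papers is used below.

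\section{Statement of the result}

\subsection{The theorem}
The domain of $\h_\alpha$ is $D=\{\omega\in H^2(\R^2);\ |x|^2\omega\in L^2(\R^2)\}$. We expand functions in polar coordinates as $\omega=\sum_{k\in\Z}\omega_k(r)e^{ik\theta}$ and put
$$X_{k_0}=\{\omega\in L^2(\R^2);\ \omega_k=0\text{ for }|k|<k_0\},\qquad |D_\theta|^{1/3}\omega=\sum_k|k|^{1/3}\omega_k(r)e^{ik\theta}.$$
Since $\h_\alpha$ commutes with rotations, it acts in each $X_{k_0}$.

\begin{thm}\label{thm.result}
Let $k_0\geq3$ and $C=1/200$. For all $\alpha,\lambda\in\R$ and all $\omega\in D\cap X_{k_0}$,
\begin{equation}\label{eq.result1}
\normd{(\h_\alpha-i\lambda)\omega}\geq C|\alpha|^{1/3}\normd{|D_\theta|^{1/3}\omega}.
\end{equation}
If $\alpha\neq0$, then $\h_\alpha-i\lambda$ is invertible on $X_{k_0}$ and
\begin{equation}\label{eq.result2}
\|(\h_\alpha-i\lambda)^{-1}\|_{{\mathcal L}(X_{k_0})}\leq C^{-1}|\alpha|^{-1/3}k_0^{-1/3}.
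\end{equation}
\end{thm}

This contains the main theorem of \cite{D}, which asserts \eqref{eq.result1} and \eqref{eq.result2} for some $C>0$, some $k_0\geq3$ and all large $\alpha$.

\subsection{Comments}
\subsubsection{The multiplier}
Let $U_s$ be the unitary group of dilations. In effect we use the multiplier $i(U_h-U_{-h})$, where the step $h$ is a small multiple of $\|u\|/\|(\h_\alpha-i\lambda)u\|$. A finite difference, unlike the generator itself, is bounded on the form domain of $L$. Hence the only a priori information we need is the basic energy identity.

\subsubsection{The non-local term}
No cut-off function has to be commuted with the non-local term. That term is an inverse Laplacian between two Gaussians, so its behavior under dilations is explicit, and Hardy's inequality controls its contribution.

\subsubsection{The value of $k_0$}
The values reported in \cite{D} are $k_0=84$ and, after refinements, $k_0=51$. Section \ref{sec.two}, which is not needed for Theorem \ref{thm.result}, shows that our proof also gives $k_0=2$ with another constant $C$. The estimate is false on $X_1$, because $x_1e^{-|x|^2/8}$ is an eigenfunction with eigenvalue $1/2$ for every $\alpha$. We do not reprove the results of \cite{LWZ} on the rest of the modes $|k|=1$ or on the real parts of the eigenvalues.

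\section{The proof}

\subsection{First reductions}
\subsubsection{Polar coordinates}
The decomposition into modes is the one used in \cite{D}; we recall its derivation. Set
$$\rho=\frac{r^2}4,\qquad \sigma(r)=\frac{1-e^{-\rho}}{\rho},\qquad g(r)=e^{-\rho/2},$$
and, for $k\neq0$,
\begin{equation}\label{eq.K}
\K_k[f](r)=\frac1{2|k|}\int_0^{+\infty}\min\Big(\frac r{r'},\frac{r'}r\Big)^{|k|}f(r')\,r'dr'.
\end{equation}
We have $v^G\cdot\nabla=\frac{1}{8\pi}\sigma\p_\theta$ and $G^{1/2}=g/\sqrt{4\pi}$. Also $x\cdot(K_{BS}\ast F)=\p_\theta\Psi$ with $\Psi=-\frac1{2\pi}\log|\cdot|\ast F$. When $F=f(r)e^{ik\theta}$, the Fourier expansion of the logarithmic kernel gives $\Psi=\K_k[f]e^{ik\theta}$. Therefore
\begin{equation}\label{eq.mode}
(\h_\alpha-i\lambda)\big(u(r)e^{ik\theta}\big)=\big(A_ku+i(\beta_kB_k-\lambda)u\big)e^{ik\theta},\qquad\beta_k=\frac{\alpha k}{8\pi},
\end{equation}
where
$$A_k=-\p_r^2-\frac1r\p_r+\frac{k^2}{r^2}+\frac{r^2}{16}-\frac12,\qquad B_ku=\sigma u-g\K_k[gu].$$

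\subsubsection{Notations}
From now on $|k|\geq2$, and $\poscal\cdot\cdot$, $\|\cdot\|$ refer to $L^2(\R_+;rdr)$. Let $\DD_k$ be the space of functions $u$ such that $u(r)e^{ik\theta}\in C_0^\infty(\R^2)$. Both $A_k$ and $B_k$ are symmetric on $\DD_k$. We shall use the energy and the weight
$$E(u)=\|u'\|^2+k^2\|u/r\|^2+\frac1{16}\|ru\|^2,\qquad w=-r\sigma'(r)=\frac{2e^{-\rho}}{\rho}(e^\rho-1-\rho)>0.$$
Green's formula gives $\poscal{A_ku}u=E(u)-\frac12\|u\|^2$, and $\frac{k^2}{r^2}+\frac{r^2}{16}\geq\frac{|k|}2\geq1$. Together with the Cauchy-Schwarz inequality for the positive form of $A_k$, this yields
\begin{equation}\label{eq.energy}
\|u\|^2\leq E(u)\leq2\poscal{A_ku}u,\qquad|\poscal{A_ku}v|^2\leq E(u)E(v),\qquad u,v\in\DD_k.
\end{equation}
Next, since $e^\rho-1-\rho\geq\rho^2/2$,
$$\frac1w=\frac\rho2\Big(1+\frac{1+\rho}{e^\rho-1-\rho}\Big)\leq\frac\rho2+1+\frac1\rho\leq3\Big(\frac{k^2}{r^2}+\frac{r^2}{16}\Big).$$
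So a function of small energy cannot concentrate where $w$ is small:
\begin{equation}\label{eq.weight}
\|u\|^4\leq\poscal{w^{-1}u}u\poscal{wu}u\leq3E(u)\poscal{wu}u.
\end{equation}

\subsubsection{Dilations}
For $u\in\DD_k$ and $s\in\R$, let $u_s(r)=e^su(e^sr)$. This defines a group of isometries of $\DD_k$. By scaling, and because $\p_su_s=ru_s'+u_s$,
\begin{equation}\label{eq.dil}
E(u_s)\leq e^{2|s|}E(u),\qquad\|r^{-1}\p_su_s\|^2\leq2E(u_s).
\end{equation}

\subsection{A positive commutator}
Define a Hermitian form on $\DD_k$ by
\begin{equation}\label{eq.Q}
Q(u,v)=\poscal{wu}v+\frac12\poscal{\K_k[(2-\rho)gu]}{(2-\rho)gv}-\frac12\poscal{\K_k[\rho gu]}{\rho gv}.
\end{equation}

\begin{lem}\label{lem.Q}
For $u,v\in\DD_k$ we have
\begin{gather}
\label{eq.der}\frac d{ds}\poscal{B_ku_s}{v_s}=Q(u_s,v_s),\\
\label{eq.Qbounds}\Big(1-\frac8{k^2}\Big)\poscal{wu}u\leq Q(u,u)\leq\Big(8+\frac{192}{k^2}\Big)\|u/r\|^2.
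\end{gather}
\end{lem}

\begin{proof}
By the group law, it is enough to check \eqref{eq.der} at $s=0$. The kernel in \eqref{eq.K} depends only on $r/r'$, so a change of variables gives
$$\poscal{B_ku_s}{v_s}=\poscal{\sigma(e^{-s}r)u}v-\poscal{\K_k[\gamma_su]}{\gamma_sv},\qquad\gamma_s(r)=e^{-s}g(e^{-s}r).$$
This kernel is bounded and $u,v$ have bounded support, so we may differentiate under the integrals. As $\p_s\gamma_s|_{s=0}=-(1-\rho)g$, the derivative at $s=0$ is
$$\poscal{wu}v+\poscal{\K_k[(1-\rho)gu]}{gv}+\poscal{\K_k[gu]}{(1-\rho)gv}.$$
This equals $Q(u,v)$, by the identity $(1-\rho)+(1-\rho')=\frac12(2-\rho)(2-\rho')-\frac12\rho\rho'$.

For \eqref{eq.Qbounds} we use $0\leq\poscal{\K_k[f]}f\leq k^{-2}\|rf\|^2$ (Lemma \ref{lem.K}) and the two scalar inequalities \eqref{eq.ineq}. The two non-local terms in \eqref{eq.Q} then satisfy
\begin{gather*}
0\leq\frac12\poscal{\K_k[\rho gu]}{\rho gu}\leq\frac2{k^2}\poscal{\rho^3e^{-\rho}u}u\leq\frac8{k^2}\poscal{wu}u,\\
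0\leq\frac12\poscal{\K_k[(2-\rho)gu]}{(2-\rho)gu}\leq\frac8{k^2}\big\|\rho(2-\rho)e^{-\rho/2}u/r\big\|^2\leq\frac{192}{k^2}\|u/r\|^2.
\end{gather*}
Since $w\leq2/\rho=8/r^2$, both bounds follow.
\end{proof}

\subsection{The estimate for one mode}

\begin{prop}\label{prop.mode}
Let $|k|\geq3$ and $\beta,\lambda\in\R$. Then for all $u\in\DD_k$,
$$\|A_ku+i(\beta B_k-\lambda)u\|\geq\frac{|\beta|^{1/3}}{55}\|u\|.$$
\end{prop}

\begin{proof}
Assume $\|u\|=1$, and write
$$T=\beta B_k-\lambda,\qquad f=A_ku+iTu,\qquad\mu=\|f\|.$$
As $T$ is symmetric, $\poscal{A_ku}u=\re\poscal fu\leq\mu$. Thus $1\leq E(u)\leq2\mu$ by \eqref{eq.energy}. Choose
$$h=\frac1{200\mu}\leq\frac1{100}.$$
By \eqref{eq.dil},
\begin{equation}\label{eq.Es}
E(u_s)\leq3\mu\qquad\text{for }|s|\leq h.
\end{equation}
We apply the mean value theorem to
$$\Phi(s)=\re\poscal{Tu_s}{u_{s-h}},\qquad0\leq s\leq h.$$

{\it Step 1. The endpoints.} The symmetry of $T$ gives $\Phi(0)=\re\poscal{Tu}{u_{-h}}$ and $\Phi(h)=\re\poscal{Tu}{u_h}$. Since $iTu=f-A_ku$, we get from \eqref{eq.energy} and \eqref{eq.Es}
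\begin{equation}\label{eq.ends}
|\poscal{Tu}{u_{\pm h}}|\leq\mu+3\mu,\qquad\text{hence}\quad|\Phi(h)-\Phi(0)|\leq8\mu.
\end{equation}

{\it Step 2. The derivative.} The product $\poscal{u_s}{u_{s-h}}$ does not depend on $s$, so $\lambda$ does not contribute to $\Phi'$. Taking $v=u_{-h}$ in \eqref{eq.der}, we find
$$\Phi'(s)=\beta\re Q(u_s,u_{s-h}).$$
With $\delta=u_s-u_{s-h}$,
\begin{equation}\label{eq.polar}
2\re Q(u_s,u_{s-h})=Q(u_s,u_s)+Q(u_{s-h},u_{s-h})-Q(\delta,\delta).
\end{equation}
Because $|k|\geq3$, the two constants in \eqref{eq.Qbounds} can be replaced by $1/9$ and $30$. For $|t|\leq h$, \eqref{eq.weight} and \eqref{eq.Es} give
$$Q(u_t,u_t)\geq\frac19\poscal{wu_t}{u_t}\geq\frac19\cdot\frac1{9\mu},$$
while \eqref{eq.dil} and \eqref{eq.Es} give
$$Q(\delta,\delta)\leq30\Big(\int_{s-h}^s\|r^{-1}\p_tu_t\|\,dt\Big)^2\leq30\cdot6\mu h^2.$$
Consequently, for $0\leq s\leq h$,
\begin{equation}\label{eq.slope}
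\re Q(u_s,u_{s-h})\geq\frac1{81\mu}-90\mu h^2=\frac1\mu\Big(\frac1{81}-\frac9{4000}\Big)\geq\frac1{100\mu}.
\end{equation}

{\it Step 3. Conclusion.} By \eqref{eq.ends} and \eqref{eq.slope}, $|\beta|h/(100\mu)\leq8\mu$. In other words $|\beta|\leq160000\,\mu^3\leq(55\mu)^3$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm.result}}\label{sec.end}
We use the standard facts that $L+1$ is an isomorphism of $D$ onto $L^2(\R^2)$, that $C_0^\infty(\R^2)$ is dense in $D$, and that $D$ embeds compactly in $H^1(\R^2)$. The operator $M$ is bounded from $H^1(\R^2)$ to $L^2(\R^2)$. Indeed, $v^G$ is bounded, and convolution with $K_{BS}$ maps $L^{4/3}$ to $L^4$ by the Hardy-Littlewood-Sobolev inequality.

Let $P_k\omega=\omega_k(r)e^{ik\theta}$. This projection is a weighted average of rotations, so it preserves $C_0^\infty(\R^2)$, is bounded on $D$ and commutes with $\h_\alpha$. Since $55(8\pi)^{1/3}<200$, \eqref{eq.mode} and Proposition \ref{prop.mode} give
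$$\normd{P_k(\h_\alpha-i\lambda)\omega}\geq\frac{|\alpha k|^{1/3}}{200}\normd{P_k\omega},\qquad|k|\geq3,$$
first for $\omega\in C_0^\infty(\R^2)$ and then, by density, for $\omega\in D$. Squaring and summing over $|k|\geq k_0$ proves \eqref{eq.result1}.

Finally, $\h_\alpha-i\lambda\colon D\cap X_{k_0}\to X_{k_0}$ is a compact perturbation of the isomorphism $L+1$, so it is a Fredholm operator of index zero. For $\alpha\neq0$ it is injective by \eqref{eq.result1}, hence bijective, and \eqref{eq.result2} follows from \eqref{eq.result1}.\qed

\section{Appendix}

\subsection{For the operator $\K_k$}
The following dual form of Hardy's inequality is classical. The logarithmic variable is used for the same purpose in \cite{D}.

\begin{lem}\label{lem.K}
If $k\neq0$ and $f$ is bounded with bounded support, then
$$0\leq\poscal{\K_k[f]}f\leq k^{-2}\|rf\|^2.$$
\end{lem}

\begin{proof}
Put $F(t)=e^{2t}f(e^t)$, so that $\|F\|_{L^2(\R)}=\|rf\|$. By Plancherel's theorem,
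$$\poscal{\K_k[f]}f=\iint_{\R^2}\frac{e^{-|k||t-t'|}}{2|k|}F(t')\overline{F(t)}\,dt'dt=\frac1{2\pi}\int_\R\frac{|\widehat F(\tau)|^2}{k^2+\tau^2}\,d\tau,$$
and the right-hand side lies between $0$ and $k^{-2}\|F\|_{L^2(\R)}^2$.
\end{proof}

\subsection{Some inequalities}
For all $\rho\geq0$,
\begin{equation}\label{eq.ineq}
\rho^4\leq8(e^\rho-1-\rho),\qquad\rho^2(2-\rho)^2\leq24e^\rho.
\end{equation}
The first one follows from the arithmetic-geometric mean inequality:
$$e^\rho-1-\rho\geq\frac{\rho^4}{24}+\Big(\frac{\rho^3}6+\frac{\rho^5}{120}\Big)+\Big(\frac{\rho^2}2+\frac{\rho^6}{720}\Big)\geq\Big(\frac1{24}+\frac1{\sqrt{180}}+\frac1{\sqrt{360}}\Big)\rho^4\geq\frac{\rho^4}8.$$
For the second, $\rho^2(2-\rho)^2\leq4\rho^2+\rho^4\leq24\big(\frac{\rho^2}2+\frac{\rho^4}{24}\big)\leq24e^\rho$.

\subsection{The modes $k=\pm2$}\label{sec.two}

\begin{prop}
Theorem \ref{thm.result} holds for $k_0=2$ with some absolute constant $C>0$.
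\end{prop}

\begin{proof}
Let $|k|=2$. Only the lower bound in \eqref{eq.Qbounds} needs improving, and we do this with Schur's test. Set
$$\phi=\frac\rho{(3+\rho)^2},\qquad V=\frac{18}{(3+\rho)^2}.$$
One checks that $(-\p_r^2-r^{-1}\p_r+4r^{-2})\phi=V\phi$. The function $\K_k[V\phi]-\phi$ is thus a combination of $r^2$ and $r^{-2}$. It is also bounded, so it vanishes. Schur's test with the positive function $V\phi$ now gives $\poscal{\K_k[f]}f\leq\poscal{V^{-1}f}f$. Using this for the last term of \eqref{eq.Q}, we obtain
$$Q(u,u)\geq\poscal{(1-q)wu}u,\qquad q=\frac{\rho^3(3+\rho)^2}{72(e^\rho-1-\rho)}.$$
The Taylor series of $e^\rho$ shows that
$$\frac{72(e^\rho-1-\rho)}{\rho^2}-\rho(3+\rho)^2\geq\Big(36-3\rho^2+\frac{\rho^4}{10}\Big)+\rho\Big(3-\frac{2\rho^2}5+\frac{\rho^4}{70}\Big)>0,$$
since both brackets are quadratic polynomials in $\rho^2$ with negative discriminant. So $q<1$. As $q$ is continuous and tends to $0$ at $0$ and at $+\infty$, the number $a=1-\sup q$ lies in $(0,1)$, and
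$$a\poscal{wu}u\leq Q(u,u)\leq56\|u/r\|^2.$$
We now repeat the proof of Proposition \ref{prop.mode} with $h=\sqrt a/(200\mu)$. Step 1 is unchanged, and \eqref{eq.slope} becomes
$$\re Q(u_s,u_{s-h})\geq\frac a{9\mu}-168\mu h^2\geq\frac a{10\mu}.$$
Hence $|\beta|\leq16000\,a^{-3/2}\mu^3$, and we conclude as in Section \ref{sec.end}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABN}
D.~Albritton, R.~Beekie and M.~Novack, \emph{Enhanced dissipation and H\"ormander's hypoellipticity}, J. Funct. Anal. \textbf{283} (2022); arXiv:2105.12308.

\bibitem{D1}
W.~Deng, \emph{Resolvent estimates for a two-dimensional non-self-adjoint operator}, Commun. Pure Appl. Anal. \textbf{12} (2013), 547--596.

\bibitem{D}
W.~Deng, \emph{Pseudospectrum for Oseen vortices operators}, Int. Math. Res. Not. IMRN (2013); arXiv:1109.4798.

\bibitem{GGN}
I.~Gallagher, Th.~Gallay and F.~Nier, \emph{Spectral asymptotics for large skew-symmetric perturbations of the harmonic oscillator}, Int. Math. Res. Not. IMRN (2009), no.~12, 2147--2199.

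\bibitem{Ga1}
Th.~Gallay, \emph{Enhanced dissipation and axisymmetrization of two-dimensional viscous vortices}, Arch. Ration. Mech. Anal. \textbf{230} (2018); arXiv:1707.05525.

\bibitem{Ga2}
Th.~Gallay, \emph{Estimations pseudo-spectrales et stabilit\'e des tourbillons plans [d'apr\`es Te Li, Dongyi Wei, et Zhifei Zhang]}, S\'eminaire Bourbaki, expos\'e no.~1167, November 2019.

\bibitem{GW}
Th.~Gallay and C.~E. Wayne, \emph{Global stability of vortex solutions of the two-dimensional Navier-Stokes equation}, Comm. Math. Phys. \textbf{255} (2005), 97--129.

\bibitem{GNRS}
E.~Grenier, T.~T. Nguyen, F.~Rousset and A.~Soffer, \emph{Linear inviscid damping and enhanced viscous dissipation of shear flows by using the conjugate operator method}, J. Funct. Anal. \textbf{278} (2020); arXiv:1804.08291.

\bibitem{IMM}
S.~Ibrahim, Y.~Maekawa and N.~Masmoudi, \emph{On pseudospectral bound for non-selfadjoint operators and its application to stability of Kolmogorov flows}, Ann. PDE \textbf{5} (2019); arXiv:1710.05132.

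\bibitem{LWZ}
T.~Li, D.~Wei and Z.~Zhang, \emph{Pseudospectral and spectral bounds for the Oseen vortices operator}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020); arXiv:1701.06269.

\bibitem{Mo}
E.~Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. \textbf{78} (1981), 391--408.

\bibitem{We}
J.~Weidmann, \emph{The virial theorem and its application to the spectral theory of Schr\"odinger operators}, Bull. Amer. Math. Soc. \textbf{73} (1967), 452--456.

\bibitem{Zh}
N.~Zhang, \emph{Nonlinear stability of two-dimensional Poiseuille flow via a dilation multiplier}, preprint, 2026; arXiv:2611.28750.

\end{thebibliography}

\end{document}
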